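\documentclass[prd,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\scri}{\mathcal I}
\newcommand{\hor}{\mathcal H}
\newcommand{\bg}{\bar g}
\newcommand{\bn}{\bar\nabla}

\begin{document}

\title{Constant mean curvature time slices from the event horizon to null infinity in spacetimes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time slices of constant mean curvature are constructed between the future event horizon and future null infinity, with no assumption of symmetry. Under the timelike convergence condition and two causal conditions, each positive mean curvature $K$ and each choice of smooth cuts of the two boundaries determines exactly one slice. The slice is spacelike and $C^{3,\alpha}$ in the compactified spacetime. In vacuum or electrovacuum, it is smooth at null infinity if and only if its cut is a critical point of the integral of the squared Bondi shear. The results apply to every Kerr--Newman black hole, including the extreme ones. There the squared norm of the trace-free second fundamental form must exceed $2K^2/3$ somewhere on the horizon, and this constant is sharp.
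\end{abstract}

\maketitle

\section{Introduction}

A calculation of the gravitational waves from a black hole has two natural boundaries. The signal is defined at future null infinity, and nothing behind the event horizon can affect it. A time slice of constant mean curvature (CMC) that joins the two would place the whole calculation on a compact grid. Here I ask when such a slice exists and how smooth it is on that grid.

The spherical CMC slices of the Schwarzschild spacetime are known explicitly~\cite{BCI,IMO,Gentle,MO}. Gowdy~\cite{Gowdy} showed that waves have bounded phase coordinates on them exactly when the shift reverses outside the horizon, and that this rules out an isotropic second fundamental form. Much less is known without spherical symmetry. Treibergs~\cite{Treibergs} solved the problem in Minkowski space. Andersson and Iriondo~\cite{AI} constructed complete slices with no inner boundary, under an interior condition and a falloff condition that excludes Bondi shear. In Schwarzschild, Tam~\cite{Tam} constructed Lipschitz slices with an arbitrary cut, but only near infinity, and Li, Shi and Tam~\cite{LST} found a necessary condition for a slice to be $C^4$ there. For rotating holes, the evidence comes from the formal expansions and numerical solutions of Schinkel, Macedo and Ansorg~\cite{SMA} and, recently, De Felice~\cite{DeFelice}. In radiating spacetimes, the regularity of CMC slices has been in doubt since the work of Goddard~\cite{Goddard}. Bardeen, Sarbach and Buchman~\cite{BSB} found logarithms in formal expansions when outgoing waves are present.

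This paper finds that the boundary value problem between the horizon and null infinity has a unique solution for \emph{arbitrary} smooth cuts and any positive mean curvature. Neither symmetry nor smallness is required. A slice that merely reaches its cut continuously is shown to be $C^{3,\alpha}$ there, with a complete expansion in powers and logarithms. The single obstruction to smoothness is computed with radiation present, and it is the first variation of the integrated squared shear of the cut. For Kerr--Newman black holes these results prove the existence and smoothness of horizon-penetrating CMC foliations, and they extend both of Gowdy's conclusions to rotating holes and nonsymmetric slices.

Section II analyzes a CMC slice near the boundary and finds the obstruction. Section III solves the global problem. Section IV applies the results to the Kerr--Newman family, and Section V discusses their consequences and limits. Several tools are borrowed. The tilt estimate and the degree argument are Bartnik's~\cite{B84,B88}, and the uniqueness argument goes back to Brill and Flaherty~\cite{BF}. Exhaustion with barriers at infinity is used in Ref.~\cite{AI} and, for anti-de Sitter asymptotics, in Ref.~\cite{CG}. The passage from tangential estimates to an expansion follows Refs.~\cite{Lin,AC}.

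\section{Slices Near the Boundary}

\subsection{Compactified exteriors and their slices}

Let $n$ be the future unit normal of a spacelike hypersurface, and set $k(X,Y)=g(\nabla_Xn,Y)$. The mean curvature $K=\operatorname{tr}k$ is then positive for future hyperboloids, opposite to the sign in Ref.~\cite{Gowdy}.

A \emph{compactified exterior} is a manifold $\bar M=\mathbb R\times\Sigma$ with a smooth Lorentz metric $\bg$, where $\Sigma$ is a compact connected three-manifold with boundary. The first coordinate $t$ has timelike gradient and increases toward the future. The boundary is a null future boundary: if $\rho\ge0$ is a defining function, then $\bn\rho$ is null and future directed at $\rho=0$. Its components are divided between the horizon $\hor$, which may be empty, and null infinity $\scri$, which is not. The physical metric is $g=x^{-2}\bg$, where $x$ is a defining function for $\scri$ and is positive elsewhere. A \emph{cut} is a smooth cross section of the null generators of the boundary. Constants below may depend on $K$ and on a slab $|t|\le T$.

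Near the boundary, $b=\bg(dt,d\rho)>0$ and $\bg(d\rho,d\rho)=O(\rho)$. For large $\Lambda$ the vector $\bn\rho-\Lambda\rho\bn t$ is therefore future directed, and timelike where $\rho>0$. It follows that $d\rho/dt\le\Lambda\rho$ along future causal curves. Such curves cannot leave the boundary, and the interior is globally hyperbolic.

Patch these vector fields with $-\bn t$ and use the flow to redefine the product structure. Then $\partial_t$ is timelike in the interior and points along the generators on the boundary. After rescaling $\bg$, take $\rho$ and $x\le1$ to be functions on $\Sigma$, with $x=\rho$ near $\scri$ and $x=1$ near $\hor$.

Any cut $t=f(y)$ may be taken to be $t=0$. To see this, let $h_0$ be a smoothed minimum of $\max f+1$ and $f+\eta\log(1+\rho/\epsilon)$. With $s=\eta/(\rho+\epsilon)$, the covector $d(t-f)-s\,d\rho$ has squared norm at most $C-s(2\min b-C\eta-C\rho)$. Choose $\eta$ small and then $\epsilon$ small. Then $s$ is large wherever the second function is used, so $d(t-h_0)$ is timelike on any prescribed slab. Now put
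\[
t'=G(t)-\chi(t)h_0 .
\]
Here $0\le\chi\le1$ is supported in the slab, $\chi=1$ and $G(t)=t$ near the range of $h_0$, and $G'\ge1+|\chi'|\max|h_0|$. The differential $dt'$ is a nonzero nonnegative combination of $d(t-h_0)$ and $dt$. Thus $t'$ is a time function that vanishes on the cut.

A \emph{slice} is the graph $t=h$ of a continuous function on $\Sigma$ that is smooth and spacelike away from $\scri$. Nothing beyond continuity is assumed at $\scri$. Where a future causal curve meets a spacelike graph, $t-h$ has positive derivative. The curve can therefore meet it only once, passing from $t<h$ to $t>h$. This \emph{crossing property} also holds for piecewise smooth spacelike graphs.

If $F$ is a local time function and $W^2=-\bg(dF,dF)$, its level sets have physical mean curvature
\begin{equation}
K_F=\frac xW\left[-\bar\Box F+\frac{\bn F(W^2)}{2W^2}\right]+\frac{3\,\bg(dF,dx)}{W}.
\label{KF}
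\end{equation}
The \emph{comparison principle} states that a slice has $K\le K_F$ at an interior maximum of $F$ on the slice, and $K\ge K_F$ at an interior minimum.

\subsection{Barriers}

Consider a slice of constant mean curvature $K>0$ with cut $t=0$ and $|h|\le T$. Only a collar of the boundary is used in the rest of this section.

First take $F=\epsilon e^{\lambda t}-\rho$ in the region $0\le t\le T$, $\rho\le\epsilon e^{\lambda t}$. Write $s=\lambda\epsilon e^{\lambda t}$ and require $\lambda s\le1$. Then $dF=s\,dt-d\rho$ and $\rho\le s/\lambda$, so that
\[
W^2=s\,[2b+O(1/\lambda)],\qquad \bn F(t)=-b+O(s),\qquad \bn F(\rho)=O(s),\qquad \bar\Box F=O(1).
\]
These give $\bn F(W^2)=-2\lambda sb^2+O(s)$. The bracket in Eq.~(\ref{KF}) is thus $-\lambda b/2+O(1)$, which is negative for a fixed large $\lambda$. The last term vanishes near $\hor$ and is $O(\sqrt s)$ near $\scri$. Hence $K_F<K$ for small $\epsilon$.

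On the slice, $F\le\epsilon$ at both edges of the collar. A maximum above $\epsilon$ would lie in the region just considered and would violate the comparison principle. Therefore
\begin{equation}
h\le L\rho
\label{upper}
\end{equation}
near $\hor$ and near $\scri$, where $L$ depends on the slice only through $K$ and $T$. The proof also applies to a graph over $x\ge\delta$ that vanishes on its boundary, with the same $L$.

Through the cut of $\scri$ there passes a second null hypersurface, $t=t_0(x,y)$. Set $u=t-t_0$. After multiplying $x$ by a positive function of $y$ and rescaling $\bg$ accordingly, we have
\begin{equation}
\bg^{uu}=O(u),\qquad \bg^{xx}=O(x),\qquad \bg^{ux}=1\ \text{ on the cut}.
\label{coords}
\end{equation}
Write the slice as $u=U(x,y)$. A nearby point with $u<0$ can send a signal to a point of $\scri$ with $t<0$, so the crossing property gives $U\ge0$. If $U$ vanished at a point with $x>0$, the generator of $u=0$ through that point would pass into $u>U$, making $U$ negative. Thus $0<U\le Lx$ for small $x>0$, after enlarging $L$.

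Next take $F=u-\epsilon x$ in the region $0<u\le\epsilon x$, with $\epsilon\le1$. Here $W^2=\epsilon[2+O(x)]$. Since $\bg^{uu}=O(u)$, we also have $\bn u(\bg^{uu})=O(u)$ and so $\bn F(W^2)=O(\epsilon)$. It follows that
\[
K_F=\frac{3+O(x)}{\sqrt{2\epsilon}}
\]
uniformly in $\epsilon$. Fix a small $x_1$. Then choose $\epsilon$ so that $K_F>K$ for $x\le x_1$ and $U\ge\epsilon x$ at $x=x_1$. A negative minimum of $F$ is impossible, so $\epsilon x\le U\le Lx$.

Within this wedge the slope can be found exactly. Take $F=u-\varphi(x)$, with $\varphi'$, $1/\varphi'$ and $x\varphi''$ bounded and $\varphi'>0$. Equations~(\ref{KF}) and (\ref{coords}) give
\begin{equation}
K_F=3w-xw'+O(x),\qquad w=(2\varphi')^{-1/2}.
\label{radial}
\end{equation}
Set $\mu=9/(2K^2)$ and define $\varphi_\pm$ by
\[
\varphi_\pm(0)=0,\qquad \varphi_\pm'=\mu(1+\Lambda x)^{\pm2}.
\]
Fix $R$ so that $\mu(1+R)\ge L$ and $\mu/(1+R)\le\epsilon$. Then $\varphi_-\le U\le\varphi_+$ at $x=R/\Lambda$. For $\Lambda x\le R$, Eq.~(\ref{radial}) gives
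\[
\pm(K-K_F)\ge\frac{2K}{3}\,\frac{\Lambda x}{1+R}-C_R\,x ,
\]
which is positive for large $\Lambda$. The comparison principle now yields $\varphi_-\le U\le\varphi_+$ on this interval, and hence
\begin{equation}
U=\mu x+O(x^2).
\label{slope}
\end{equation}

\subsection{The tilt of a slice}

The mean curvature equation is uniformly elliptic only when the slice stays away from the light cone. Let $Z$ be a future unit timelike field for $g$, and define the \emph{tilt} $\nu=-g(Z,n)$. Measure spacetime tensors with the Riemannian metric $g+2Z^\flat\otimes Z^\flat$. The vectors of an orthonormal frame $(n,e_i)$ adapted to a spacelike hypersurface $S$ then have norm $O(\nu)$. For the moment, allow its mean curvature $K_S$ to vary.

Suppose that $\nabla Z$, $\nabla^2Z$, $\mathrm{Ric}$, $K_S$ and $|DK_S|/\nu$ are bounded, where $D$ is the derivative on $S$. Differentiation and the Codazzi equation give
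\begin{align*}
D_i\nu&=-g(\nabla_iZ,n)-k_{ij}Z^j,\\
\Delta_S\nu&=|k|^2\nu-2k^{ij}g(\nabla_iZ,e_j)-Z^jD_jK_S-\mathrm{Ric}(n,Z^je_j)
-\textstyle\sum_ig(\nabla^2_{ii}Z,n)-K_S\,g(\nabla_nZ,n).
\end{align*}
Let $\kappa$ be the largest absolute eigenvalue of $k$. Then
\[
|D\nu|\le\kappa\nu+C\nu^2,\qquad
\Delta_S\nu\ge|k|^2\nu-C\nu^2|k|-C\nu^3,\qquad
|k|^2\ge\kappa^2+\tfrac12(\kappa-|K_S|)^2 .
\]
The last bound is $\tfrac32\kappa^2$ to leading order. Absorbing the cross terms leaves
\begin{equation}
\Delta_S\log\nu\ge\tfrac14|D\log\nu|^2-C\nu^2 .
\label{lognu}
\end{equation}

Let $\tau$ be a spacetime function with $\tau$, $\nabla\tau$ and $\nabla^2\tau$ bounded and $g(d\tau,d\tau)\le-1/C$. It may increase toward either the future or the past. Then $|D\tau|^2\ge c\nu^2-C$ with $c>0$, and $|\Delta_S\tau|\le C\nu^2$. At an interior maximum of $\nu\tau^\lambda$ with $\tau>0$, we have $D\log\nu=-\lambda D\tau/\tau$. Equation~(\ref{lognu}) then gives
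\[
(\lambda^2/4-\lambda)(c\nu^2-C)\le C(\lambda+1)\nu^2 .
\]
For large $\lambda$ this bounds $\nu$.

The maximum may instead lie on $\partial S$. Suppose that $Z$ is normal to $\partial S$, that $\tau$ is constant there, and that the mean curvature vector $\vec H$ of $\partial S$ is bounded. If $e$ is the inward unit conormal, then $Z^je_j$ is parallel to $e$ and $k(e,e)=K_S+g(\vec H,n)=O(\nu)$. Thus $|e(\log\nu)|\le C\nu$. If also $e(\tau)\ge0$, the maximum condition gives $\lambda|D\tau|\le C\nu$, and $\nu$ is again bounded. This proves the following form of Bartnik's estimate.

\begin{lemma}\label{tilt}
Under these assumptions there are constants $\lambda$ and $C$, depending only on the assumed bounds, with the following property. At a local maximum of $\nu\tau^\lambda$ where $\tau>0$, we have $\nu\le C$, provided that the point is interior or is a boundary point as above with $e(\tau)\ge0$.
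\end{lemma}

Take $Z=x\bar Z$, where $\bar Z$ is the $\bg$-unit normal to the level sets of $t$. A smooth $\bg$-orthonormal frame multiplied by $x$ is $g$-orthonormal, and its commutator coefficients are smooth up to $\scri$. The bounds on $\nabla Z$, $\nabla^2Z$ and $\mathrm{Ric}$ therefore hold uniformly near the cut.

Around a point $p_0$ of the slice, use the dilated spatial coordinates $\xi=4(p-p_0)/x(p_0)$. On $|\xi|\le2$ set
\[
\tau=u/x-\mu+\eta(1-|\xi|^2).
\]
Near the slice $x\,d\tau=du-\mu\,dx+O(\eta)+O(x)$, which is uniformly timelike for a fixed small $\eta$. The other bounds on $\tau$ are uniform as well. By Eq.~(\ref{slope}), $\tau(p_0)\ge\eta/2$ and $\tau<0$ at $|\xi|=2$ when $x(p_0)$ is small. Lemma~\ref{tilt} now bounds $\nu(p_0)$ independently of $p_0$. Since $\partial_t$ is causal, $dU$ is bounded too, and the slice is uniformly spacelike for $\bg$.

\subsection{The expansion at null infinity}

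By Eq.~(\ref{KF}), the CMC equation has the form
\begin{equation}
x\,a^{ij}(x,y,U,dU)\,\partial_i\partial_jU+a^0(x,y,U,dU)=K ,
\label{pde}
\end{equation}
with smooth coefficients and with $a^{ij}$ now uniformly positive. Let $Y$ range over a finite spanning set of vector fields on the cut. Let $X$ stand for $\vartheta=x\partial_x$ or any $xY$. Call a function \emph{tame} if it and all its iterated $X$ derivatives are bounded.

Dilate a ball of radius $x/2$ to unit size and divide $U$ by the same factor. Equation~(\ref{pde}) becomes uniformly elliptic with uniformly smooth coefficients, and interior estimates~\cite{GT} bound all derivatives of the dilated solution. The function $\mu x$ solves the same equation up to an error $O(x)$. Schauder estimates for the difference, together with Eq.~(\ref{slope}), show that
\[
\zeta=(U-\mu x)/x^2
\]
is tame.

Substitute $U=\mu x+x^2\zeta$ in Eq.~(\ref{pde}) and divide by $x$. According to Eq.~(\ref{radial}), the leading radial terms are $(K/3)^3[(\vartheta+1)(\vartheta+2)-3(\vartheta+2)]\zeta$. The equation therefore becomes
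\begin{equation}
(\vartheta^2-4)\zeta+P\zeta=e_0(y)+x\,\mathcal R(x,y,\zeta,X\zeta,X^2\zeta).
\label{zeta}
\end{equation}
Here $e_0$ and $\mathcal R$ are smooth, and $P$ is a linear second order operator in the $X$'s, each term of which contains a factor $xY$. The linearization $\mathcal L$ at $\zeta$ is elliptic in the $X$'s, and
\[
\mathcal L1=-4+O(x),\qquad \mathcal Lx^{-3/2}=\left[-\tfrac74+O(x)\right]x^{-3/2}.
\]

Suppose that all $Y$ derivatives of $\zeta$ of order less than $j$ are tame, and let $\psi$ be one of order $j$. Then $x\psi$ is tame. Each commutator $[Y,X]$ is a smooth combination of the $X$'s, so differentiating Eq.~(\ref{zeta}) shows that $\mathcal L\psi$ is tame. Since $\psi=O(1/x)$, the maximum principle on a small collar gives $|\psi|\le C+\eta x^{-3/2}$ for every $\eta>0$, with $C$ independent of $\eta$. Hence $\psi$ is bounded, and the dilated Schauder estimates make it tame. By induction, $\zeta$ belongs to $\mathcal A^0$, where $\mathcal A^s$ is the space of functions that remain $O(x^s)$ under any number of applications of $\vartheta$ and $Y$.

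The term $P\zeta$ carries a factor $x$ and can now be moved into the remainder:
\[
(\vartheta^2-4)\zeta=e_0(y)+x\,\tilde{\mathcal R}.
\]
Here $\tilde{\mathcal R}$ is a smooth function of $x$, $y$, $\zeta$ and the $\vartheta$ and $Y$ derivatives of $\zeta$ up to second order. Regard this as an ordinary differential equation in $x$. Its bounded homogeneous solutions are multiples of $x^2$, and a source in $\mathcal A^s$, with $s>0$ and $s\ne2$, has a solution in $\mathcal A^s$. One integration gives $\zeta\in-e_0/4+\mathcal A^{1/2}$.

Suppose that $\zeta$ is a finite sum of terms $c(y)x^j\log^ix$ modulo $\mathcal A^s$, with $s$ a half-integer. By Taylor's theorem the right side has the same form modulo $\mathcal A^{s+1}$, and after integration so does $\zeta$. A new logarithm can arise only at $j=2$. If none arises there, $\zeta$ has a Taylor expansion to all orders. We have obtained the following result.

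\begin{theorem}\label{local}
A spacelike graph of constant mean curvature $K>0$ over a collar of $\scri$ that attains a smooth cut continuously has the expansion
\begin{equation}
U\sim\frac{9x}{2K^2}+U_2x^2+U_3x^3+(U_4+\ell\log x)\,x^4+\sum_{j\ge5}\sum_{i\le i_j}U_{ji}\,x^j\log^ix .
\label{expansion}
\end{equation}
The coefficients are smooth functions on the cut, and the expansion can be differentiated term by term. The graph is spacelike for $\bg$ and $C^{3,\alpha}$ up to $\scri$ for every $\alpha<1$. It is $C^\infty$ if $\ell\equiv0$, and it is not $C^4$ otherwise.
\end{theorem}

Once the slice is known to be $C^3$ and spacelike at $\scri$, the argument of this subsection applies in any smooth coordinates that satisfy Eq.~(\ref{coords}).

\subsection{The logarithm and the Bondi shear}

Suppose that the cut is a sphere and that the vacuum or Einstein--Maxwell equations hold near $\scri$, with the usual falloff of the Maxwell field. There are then Bondi--Sachs coordinates~\cite{Bondi} in which the cut is $u=0$ and
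\[
g=-Ve^{2\beta}du^2-2e^{2\beta}du\,dr+r^2\gamma_{AB}(dy^A-B^Adu)(dy^B-B^Bdu).
\]
Here $\det\gamma=\det q$ for the unit sphere metric $q$, whose covariant derivative is written $D_A$. With $x=1/r$, the standard expansions are
\begin{gather*}
\gamma_{AB}=q_{AB}+xC_{AB}+O(x^2),\qquad V=1+O(x),\\
\beta=\beta_2x^2+O(x^4),\quad \beta_2=-\tfrac1{32}C_{AB}C^{AB},\qquad
B^A=B_2^Ax^2+O(x^3),\quad B_2^A=-\tfrac12D_BC^{AB}.
\end{gather*}
The tensor $C_{AB}$ is the shear, and $N_{AB}=\partial_uC_{AB}$ is the news.

For the level sets of $u-U(x,y)$, the equation $K=\nabla_an^a$ reads
\begin{equation}
Ke^{2\beta}=(3-x\partial_x)J+x\,\partial_u\frac{U_x}{W}
+xD_A\frac{B^AU_x+e^{2\beta}\gamma^{AB}U_B}{W},
\label{bondi}
\end{equation}
where subscripts $x$, $A$, $B$ on $U$ denote derivatives and
\[
J=\frac{1-x^2VU_x-B^AU_A}{W},\qquad
W^2=e^{-2\beta}\left(2U_x-x^2VU_x^2-2B^AU_AU_x\right)-\gamma^{AB}U_AU_B .
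\]
The derivatives in Eq.~(\ref{bondi}) treat $u$, $x$, $y$ as independent, and $u=U$ is substituted afterward.

Put $w_0=K/3=(2\mu)^{-1/2}$. The terms of order $x$ give $U_2=0$, so $U_A=O(x^3)$. Then
\[
J=w_0+x^2\left[w_0\beta_2(u,y)+J_2(y)\right]+x^3\left[J_3(u,y)-4w_0^3\ell\log x\right]+o(x^3).
\]
The operator $3-x\partial_x$ annihilates $x^3J_3$. Substituting $u=\mu x+O(x^3)$ and collecting the terms of order $x^3$ gives
\[
6w_0\mu\,\partial_u\beta_2=\left(w_0\mu\,\partial_u\beta_2+4w_0^3\ell\right)+w_0\mu\,\partial_u\beta_2+w_0\mu\,D_AB_2^A .
\]
The three groups on the right come from the three terms of Eq.~(\ref{bondi}). Solving for $\ell$,
\begin{equation}
\ell=\frac{81}{16K^4}\left(D_AD_BC^{AB}-\tfrac12C^{AB}N_{AB}\right).
\label{ell}
\end{equation}

This expression has a variational meaning. By the supertranslation law, the cut $u=f(y)$ has shear
\[
C^f_{AB}=C_{AB}(f(y),y)-2(D_AD_Bf)^{\rm TF},
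\]
where TF denotes the trace-free part. Define
\[
E(f)=\oint|C^f|_q^2\,dA_q .
\]
At $f=0$, two integrations by parts give
\[
\delta E=2\oint C^{AB}\left(N_{AB}\,\delta f-2D_AD_B\delta f\right)dA_q
=-4\oint\left(D_AD_BC^{AB}-\tfrac12C^{AB}N_{AB}\right)\delta f\,dA_q .
\]
Comparison with Eq.~(\ref{ell}) establishes the criterion.

\begin{theorem}\label{shear}
Suppose that the spacetime is vacuum or electrovacuum near $\scri$, as above. A CMC slice with $K>0$ is smooth at $\scri$ if and only if its cut is a critical point of the integrated squared shear $E$. The criterion is independent of $K$ and of the interior of the slice.
\end{theorem}

\section{Black Hole Exteriors}

\subsection{The global conditions}

Let $d$ be the Lorentzian distance of $g$. Assume that the compactified exterior satisfies three conditions.
\begin{enumerate}
\item[(a)] $\mathrm{Ric}(v,v)\ge0$ for all timelike vectors $v$.
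\item[(b)] The causal past of each cut of $\hor\cup\scri$ contains a region $t\le-T$.
\item[(c)] For each interior point $q$, $d(q,p)\to\infty$ as $t(p)\to\infty$, uniformly over interior points $p$.
\end{enumerate}
Condition (b) says that signals sent early enough reach the boundary before a given cut. Condition (c) says that reaching late times can take arbitrarily long in proper time. None of the three is affected by the normalizations of Section II, so the prescribed cut may be taken to be $t=0$.

Condition (a) enters through the second variation of length. Let a unit speed timelike geodesic of length $d$ maximize the distance from one hypersurface of mean curvature $K$ to another. Vary it by $\phi(s)$ times each vector of a parallel orthonormal normal frame, and sum. The result is
\begin{equation}
K\left[\phi(d)^2-\phi(0)^2\right]\le\int_0^d\left[3\phi'^2-\phi^2\,\mathrm{Ric}(\dot\gamma,\dot\gamma)\right]ds\le3\int_0^d\phi'^2ds .
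\label{second}
\end{equation}
The same inequality holds with $\phi(0)=0$ when the first hypersurface is replaced by a point.

\subsection{The truncated problem}

We first solve the problem on $\Sigma_\delta=\{x\ge\delta\}$, with $h=0$ on the boundary. Any spacelike graph with these boundary values can be extended by zero to $\Sigma$, and it then has the crossing property. Condition (b) gives $h\ge-T$ independently of $\delta$. Condition (c), with $q$ on the edge $x=\delta$, gives $h\le T_\delta$.

Let $K[h]$ be the mean curvature of the graph, and consider
\begin{equation}
K[h]=(1-s)\left(K[0]+\Lambda h\right)+sK,\qquad 0\le s\le1 .
\label{homotopy}
\end{equation}
Choose $\Lambda$ larger than $|\partial_tK_t|$ on this compact region, where $K_t$ is the mean curvature of the level sets of $t$. The right side is the restriction of a smooth spacetime function, so Lemma~\ref{tilt} applies.

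At a maximum of $\nu(1+|t|)^\lambda$, use the lemma with $\tau=1\pm t$. In the interior, choose the sign of $t$. On the boundary, where $t=0$, choose the sign that makes $e(\tau)\ge0$. This bounds $\nu$, and hence $dh$, uniformly in $s$. The H\"older gradient estimates and Schauder theory (Ref.~\cite{GT}, Chapters 13 and 6) then bound all derivatives up to the boundary.

Freezing the coefficients and the right side of Eq.~(\ref{homotopy}), and solving the resulting linear problem, defines a compact map on bounded sets of uniformly spacelike $C^{1,\alpha}$ graphs. By the estimates, all its fixed points lie inside one such open set. At $s=0$, comparison with the level sets of $t$ excludes a positive maximum and a negative minimum, so $h=0$ is the only solution. It is nondegenerate, because the linearization has zeroth order coefficient $\partial_tK_t-\Lambda<0$. The Leray--Schauder degree is therefore $\pm1$, and there is a smooth solution $h_\delta$ at $s=1$.

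\subsection{Removing the truncation}

Fix an interior point $q$ with $t(q)=0$, and take $\delta<x(q)$. If $d(q,\cdot)$ is positive somewhere on the graph of $h_\delta$, its maximum is attained away from the boundary, where $t=0$. A maximizing geodesic exists by global hyperbolicity. Equation~(\ref{second}) with $\phi=s$ gives $d\le3/K$. Condition (c) now bounds $h_\delta$ from above, independently of $\delta$.

Thus $|h_\delta|\le T$, and Eq.~(\ref{upper}) holds uniformly. The crossing property also gives $u\ge0$ on the extended graph, so
\begin{equation}
|h_\delta|\le Lx .
\label{pinch}
\end{equation}

To bound the tilt, take
\[
\tau=\tau_0+\log x-\Lambda t .
\]
For large $\Lambda$, the covector $x\,d\tau=dx-\Lambda x\,dt$ is timelike throughout the slab away from $\scri$. For each $\tau_0$, the part of the slab with $\tau\ge0$ is compact and misses $x=\delta$ when $\delta$ is small. The maximum of $\nu\tau^\lambda$ on this part of the graph lies either in the interior or on $\hor$, where $\tau$ is constant.

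Lemma~\ref{tilt} covers every case except a point of $\hor$ with $e(t)>0$. At such a point Eq.~(\ref{upper}) gives $dh_\delta=c\,d\rho$ with $0<c\le L$. The covectors $dt-c\,d\rho$ with $0\le c\le L$ form a compact timelike family, so $\nu$ is bounded there too. Since $\tau_0$ is arbitrary, the tilt is bounded independently of $\delta$ on every compact set away from $\scri$, including a neighborhood of the horizon.

Elliptic estimates now give a subsequence that converges smoothly on these sets to a spacelike CMC graph. By Eq.~(\ref{pinch}), the limit attains the cut of $\scri$ continuously. It is a slice, and Theorem~\ref{local} applies to it.

\subsection{Uniqueness and foliation}

Let $S_1$ and $S_2$ be slices with the same $K$. Suppose that their cuts coincide, or that the cut of $S_1$ is strictly earlier. By Theorem~\ref{local}, both slices have the crossing property on all of $\bar M$.

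If $h_1>h_2$ somewhere, then $d(p_2,p_1)$ has a positive supremum over $p_2\in S_2$ and $p_1\in S_1$. A maximizing sequence has limit points joined by a causal curve in $\bar M$, possibly trivial. If either limit point is on the boundary, then the later one is, and the curve can be continued along a generator to the cut of $S_2$. By the crossing property, the two limit points must then be a single point of a common cut.

If that point is on $\hor$, the distances tend to zero. If it is on $\scri$, use the local time function $u-\mu x$, which is $O(x^2)$ on both slices by Eq.~(\ref{slope}). A causal curve between the slices then has coordinate extent $O(x^2)$ and physical length $O(x)$. The distances again tend to zero.

The supremum is therefore attained by a timelike geodesic between interior points. But Eq.~(\ref{second}) fails for $\phi=1+\eta s$ with small $\eta>0$. Hence $h_1\le h_2$. For equal cuts this proves uniqueness. For strictly ordered cuts, the strong maximum principle gives $h_1<h_2$.

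Let $h_c$ be the solution with cut $t=c$. For $c$ in a bounded interval, the ordering gives a uniform height bound, and so the estimates of the preceding subsection are uniform. Compactness and uniqueness show that $h_c$ depends continuously on $c$. By condition (c), each interior point lies in the causal past of the cut $t=c$ for large $c$, and hence below the corresponding slice. This completes the proof of the main result.

\begin{theorem}\label{global}
Let a compactified exterior satisfy (a)--(c). For every $K>0$ and every cut of $\hor\cup\scri$, there is exactly one slice of constant mean curvature $K$ bounded by that cut. It is smooth and spacelike up to $\hor$, and it has the regularity of Theorem~\ref{local} at $\scri$. The slices bounded by the cuts $t=c$, $c\ge c_0$, form a continuous foliation of the future of the first of them.
\end{theorem}

\section{The Kerr--Newman Black Hole}

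\subsection{Verification of the global conditions}

Let $m>0$ and $a^2+Q^2\le m^2$. Set $\Delta=r^2-2mr+a^2+Q^2$, with larger root $r_+$. Attach the future horizon and future null infinity to the region $r>r_+$, using ingoing and outgoing Kerr coordinates, and put $\bg=r^{-2}g$. In terms of Boyer--Lindquist time, define
\[
t=t_{\rm BL}-\int c(r)\,\frac{r^2+a^2}{\Delta}\,dr,\qquad
c(r)=\chi(r)\sqrt{1-\frac{4r_+^2\Delta}{(r^2+a^2)^2}} .
\]
Here $\chi$ is smooth, $|\chi|\le1$, $\chi=-1$ near $r_+$, and $\chi=1$ for large $r$. The radicand is positive because $4r_+^2\Delta\le4r_+^2r(r-r_+)\le\frac{16}{27}r^4$.

Near the horizon, $t$ differs from the ingoing time $v$ by a smooth function of $r$. Near infinity, it differs from the outgoing time $u$ by a smooth function of $1/r$. Moreover,
\[
(r^2+a^2\cos^2\theta)\,g(dt,dt)=a^2\sin^2\theta-(1-c^2)\frac{(r^2+a^2)^2}{\Delta}\le a^2-4r_+^2<0 .
\]
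We therefore have a compactified exterior, also in the extreme case.

Condition (a) holds for any electrovacuum. From every point, an ingoing or outgoing principal null ray reaches the boundary within a uniformly bounded interval of $t$, which gives (b). Similarly, every point can be reached within a bounded interval of $t$ from a static observer at a fixed large radius. A curve from $q$ can join that observer, wait, and then leave for $p$, which gives (c).

\subsection{Smooth slices and the shift}

The cuts $u={\rm const}$ of Kerr--Newman are shear-free, and there is no news. The cut $u=f(y)$ thus has shear $-2(D_AD_Bf)^{\rm TF}$. With $D^2$ the Laplacian of the sphere, Eq.~(\ref{ell}) becomes
\[
\ell=-\frac{81}{16K^4}\,D^2(D^2+2)f .
\]
This vanishes exactly when $f$ is a combination of spherical harmonics of degree at most one. For axisymmetric $f$ it reproduces the necessary condition found formally in Ref.~\cite{SMA}.

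If both cuts are axisymmetric, uniqueness makes the slice axisymmetric. At each point some vector $\partial_{t_{\rm BL}}+\omega\partial_\phi$ is future causal, and $\partial_\phi$ is tangent to the slice. The stationary Killing field is therefore transverse to the slice, even in the ergoregion. The slice is then a graph over the simply connected space of Killing orbits, and its translates foliate $\bar M$.

Let $\hat t$ label these translates by Killing parameter. The component of the shift along $d\rho$ is a positive multiple of $\bg(d\hat t,d\rho)$, which is positive on the boundary. The shift thus points into the exterior at both $\hor$ and $\scri$. The phases $v$ and $u$ are smooth on $\bar M$ near $\hor$ and $\scri$ respectively, so they are bounded there on every slice.

In Schwarzschild, spherical cuts give the known slices, with induced metric
\begin{equation}
\frac{dr^2}{1-2m/r+(Kr/3-H/r^2)^2}+r^2d\Omega^2,\qquad H>\tfrac83m^3K .
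\label{schw}
\end{equation}
The inequality on the integration constant $H$ is Gowdy's naked shift reversal condition. The trace-free part $k^\circ$ of their second fundamental form has $|k^\circ|^2=6H^2/r^6$.

\subsection{Anisotropy at the horizon}

The horizon is generated by the Killing field $l=\partial_v+\omega_+\partial_\phi$, where $\omega_+=a/(r_+^2+a^2)$. Every cut has zero expansion along $l$, so its mean curvature vector is $\vec H=\psi\,l$ for some function $\psi$.

Consider first a cut $v={\rm const}$, with coefficient $\psi_0$. The spheres of constant $v$ and $r$ have area element
\[
\left[(r^2+a^2)^2-\Delta a^2\sin^2\theta\right]^{1/2}\sin\theta\,d\theta\,d\phi .
\]
It has positive $r$ derivative at $r_+$, since $\Delta'<2r$. The tangential part of $\partial_r$ is an axisymmetric multiple of $\partial_\phi$ and has no divergence. The first variation formula therefore gives
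\[
0<-g(\vec H,\partial_r)=-\psi_0\left(1-\omega_+a\sin^2\theta\right),
\]
so $\psi_0<0$.

On an arbitrary cut, the Laplacian of $v$ is the tangential trace of $\nabla^2v$ plus $\vec H(v)=\psi$. At a maximum of $v$, the cut is tangent to a cut $v={\rm const}$, and the two traces agree. Hence $\psi\le\psi_0<0$ at that point. The trace of $k$ over the cut is $-g(\vec H,n)$, which has the sign of $\psi$. It follows that $k(e,e)>K$ and $k^\circ(e,e)>2K/3$. Any trace-free symmetric tensor in three dimensions obeys $|k^\circ|^2\ge\frac32k^\circ(e,e)^2$, so
\begin{equation}
|k^\circ|^2>\tfrac23K^2
\label{aniso}
\end{equation}
there. For the slices~(\ref{schw}), this inequality at $r=2m$ is exactly $H>\frac83m^3K$. The constant therefore cannot be improved. The results of this section can be collected as follows.

\begin{theorem}
In every Kerr--Newman exterior with $m>0$ and $a^2+Q^2\le m^2$, each $K>0$, each cut of the future horizon and each cut $u=f$ of $\scri$ determine exactly one CMC slice. It is smooth on the compactified exterior if $f$ is a combination of spherical harmonics of degree at most one. Otherwise it is $C^{3,\alpha}$ but not $C^4$ at $\scri$. It satisfies the sharp inequality~(\ref{aniso}) at some point of the horizon. For axisymmetric cuts, its Killing translates foliate the exterior, with inward shift on both boundaries.
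\end{theorem}

\section{Discussion}

In spherical symmetry, the shift reversal condition appears as a restriction on an integration constant. When the slice is specified by its cut of the future horizon, no restriction remains: every cut is allowed, and the slice is automatically regular there. The inward shift and the anisotropy~(\ref{aniso}) are then consequences. In particular, the Kerr slices computed numerically in Ref.~\cite{SMA} exist and are smooth for every spin, every $K>0$ and every smooth horizon value.

Theorem~\ref{shear} gives a precise form to the old doubts about radiating spacetimes. Under the conditions of Theorem~\ref{global}, radiation does not obstruct existence, but it can limit differentiability. Along a smooth family of cuts $f_s$ whose CMC slices are all smooth, $E$ must be constant. If one of these cuts is shear-free, then all of them are, and
\[
\dot f_s\,N_{AB}=2(D_AD_B\dot f_s)^{\rm TF}.
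\]
Both polarizations of the news would then be fixed by one real function. For cuts of constant Bondi time, the news would have to vanish. The role of $E$ here resembles that of the Willmore energy for minimal submanifolds of anti-de Sitter space~\cite{GW}.

Chru\'sciel and Tod~\cite{CT} derived nonexistence results for a class of CMC data from an inequality between $K$, the angular momentum and the mass. An inequality of that kind limits $K$ when the mass of the asymptotically hyperbolic induced metric can be identified with the Bondi mass. No such identification is imposed here. It already fails for the slices~(\ref{schw}), whose hyperbolic mass is $m+KH/3$.

Three limits should be noted. The horizon and the conformal boundary have been assumed smooth, as they are for Kerr--Newman, while general dynamical spacetimes can have less regular boundaries. Conditions (b) and (c) have been verified here only for the Kerr--Newman family, although Theorems~\ref{local} and \ref{shear} do not use them. Finally, I have not proved that the smooth Kerr slices are analytic at $\scri$, as the numerical results of Ref.~\cite{SMA} suggest.

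\end{document}
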